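\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Linear Threshold for Log-Concave Coupling\\ of Neural Network Posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the posterior of a single-hidden-layer network with $K$ neurons, each having a uniform prior on the $\ell_1$ ball of $\R^d$, given $N$ observations and an inverse temperature $\beta$. McDonald and Barron represented this posterior as a log-concave mixture of log-concave densities when $Kd\ge C(\beta N)^2$ and $K$ is not too large. They conjectured a covariance bound under which $Kd\ge C\beta N$ would suffice. We prove that $Kd\ge C\beta N$ does suffice, with an explicit constant and no further condition on $K$. The main step is a covariance bound for convex perturbations of the prior whose partial derivatives may be as large as a constant times $d$.

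The linear condition is optimal up to the constant. For every nonlinear activation and $K\le e^d$, there are data with $\beta N$ a constant multiple of $Kd$ for which no choice of noise level and convex truncation makes the coupling log-concave. For the squared ReLU, no polynomial-time algorithm samples all posteriors with $\beta N\le 10Kd$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A single-hidden-layer network with $K$ neurons and activation $\psi$ computes
\begin{equation}\label{net}
f(w,x)=\sum_{k=1}^K c_k\,\psi(w_k\cdot x),\qquad x\in[-1,1]^d .
\end{equation}
The outer weights $c_k\in\{-V/K,V/K\}$ are given, and the inner weights $w_k\in\R^d$, with $\|w_k\|_1\le1$, are to be learned. Approximation by such averages of neurons is a classical subject \cite{Barron}. Our concern is computation. Given $N$ observations, we wish to draw from the density
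\[
p(w)\propto p_0(w)\exp\Big(-\frac\beta2\sum_{i=1}^N\big(y_i-f(w,x_i)\big)^2\Big),
\]
where $p_0$ is uniform on the allowed weights.

Log-concave densities can be sampled in polynomial time \cite{LV}, but $p$ is generally not log-concave. McDonald and Barron \cite{MBisit,MB} therefore attach to $w$ a vector $\xi$ of noisy observations of the inner products $w_k\cdot x_i$, and write
\[
p(w)=\int p^*(w|\xi)\,p^*(\xi)\,d\xi .
\]
They call the pair $(w,\xi)$ a \emph{log-concave coupling} if $p^*(\xi)$ and all the $p^*(w|\xi)$ are log-concave. Their main result \cite[Theorem 1]{MB} provides such a coupling when
\begin{equation}\label{old}
Kd\ge C(\beta N)^2\qquad\text{and}\qquad K\log(2Kd/\delta)\le\beta N,
\end{equation}
where $\delta\le0.05$. To our knowledge this is the best result so far for this model. They also conjecture that $\Cov[w|\xi]$ is at most a constant multiple of the prior covariance, and observe that this would make the first condition linear in $\beta N$.

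We obtain a log-concave coupling, together with the conjectured covariance bound, under the single condition
\begin{equation}\label{new}
Kd\ge C\beta N .
\end{equation}
At a fixed temperature, the number of parameters thus needs only to be proportional to the sample size. We then show in two ways that \eqref{new} has the right order. When $\beta N/(Kd)$ exceeds a constant, the posterior can have an exponentially narrow bottleneck that defeats every coupling of this form. At the same scale, sampling by any method becomes NP-hard.

Three simple observations explain the gain. First, each partial derivative of $\log p^*(w|\xi)$ has size about $\beta N/K$. Second, each coordinate of the prior resembles a Laplace variable with rate $d$. Third, a tilt well below the rate changes the variance of a Laplace variable by only a constant factor. To use these observations for all $Kd$ dependent coordinates at once, we substitute $w_k=(2-\|z_k\|_1)z_k$. The Jacobian of this map supplies a force of order $d$ that pulls every coordinate of $z$ towards zero.

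\section{Notation}

\begin{itemize}
\item $S_1^d$ is the unit $\ell_1$ ball of $\R^d$, and $D=(S_1^d)^K$. A point $w\in D$ has blocks $w_k$ and entries $w_{k,j}$. The standard basis vectors are $e_j$.
\item $\partial_{k,j}$ is a partial derivative and $\nabla_k$ is the gradient in block $k$. The order on symmetric matrices is written $\preceq$.
\item $\X$ is the $N\times d$ matrix with rows $x_i$ and columns $\X_j$. We write $\X w=(\X w_1,\dots,\X w_K)\in\R^{NK}$.
\item The Poincar\'e constant $C_P(q)$ of a density $q$ is the least $C$ such that $\Var_q[F]\le C\,E_q\|\nabla F\|_2^2$ for all locally Lipschitz $F$.
\end{itemize}
We use three standard facts.
\begin{itemize}
\item[(F1)] A linear image of a log-concave distribution is log-concave \cite{Prekopa}.
\item[(F2)] If $q\propto e^{-W}$ on a convex set and $\nabla^2W\succeq aI$ with $a>0$, then $C_P(q)\le1/a$. In particular $\Cov_q\preceq I/a$ \cite{BL}.
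\item[(F3)] There is a universal constant $C_0$ such that $C_P(q)\le C_0\tr\Cov_q$ for every log-concave $q$ \cite{KLS,Bobkov}.
\end{itemize}

\section{Bayesian Model and Results}

\subsection{Model and Prior}

The model is that of \cite{MB}. We have $d\ge2$, $K\ge1$, $V>0$ and $\beta>0$. The inputs satisfy $x_i\in[-1,1]^d$ and $x_{i,1}=1$, and the responses $y_i$ are real. On $[-1,1]$ the activation satisfies $\psi(0)=0$, $|\psi|\le a_0$ and $|\psi'|\le a_1$, and $\psi'$ is $a_2$-Lipschitz, where $a_0,a_1,a_2\ge1$. The prior $p_0$ is uniform on $D$. With
\[
\mathrm{res}_i(w)=y_i-f(w,x_i),\qquad \ell(w)=\frac12\sum_{i=1}^N\mathrm{res}_i(w)^2,
\]
the posterior is $p(w)\propto p_0(w)e^{-\beta\ell(w)}$. Every residual is bounded in absolute value by
\[
C_N=\max_i|y_i|+a_0V .
\]

\subsection{Log-Concave Coupling}

Given $\rho>0$ and a convex set $B\subseteq\R^{NK}$ with nonempty interior, the \emph{truncated normal coupling} of \cite{MB} draws $w$ from $p$ and then $\xi$ from
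\begin{equation}\label{forward}
p^*(\xi|w)=\frac{1_B(\xi)\,e^{-\frac\rho2\|\xi-\X w\|_2^2}}{\int_B e^{-\frac\rho2\|\xi'-\X w\|_2^2}\,d\xi'} .
\end{equation}
The marginal of $\xi$ is denoted $p^*(\xi)$ and the reverse conditional $p^*(w|\xi)$. Our choice of parameters is
\begin{equation}\label{choice}
\rho=\frac{2a_2C_NV\beta}{K},\qquad B=B_0^K,\qquad
B_0=\Big\{\zeta\in\R^N:\ \max_j|\X_j\cdot\zeta|\le N+t\sqrt{N/\rho}\Big\},
\end{equation}
with $t=\sqrt{2\log(20d)}$. It differs from the choice in \cite{MB} only in the value of $t$, which here does not grow with $K$.

\begin{theorem}\label{main}
Let $A=\max\{200a_1,\,4800a_2\}\,C_NV$, and suppose that
\begin{equation}\label{cond}
Kd\ge A\,\beta N .
\end{equation}
Then \eqref{forward} and \eqref{choice} define a log-concave coupling. More precisely, for every $\xi\in B$ the density $p^*(w|\xi)$ is log-concave and
\[
\Cov[w|\xi]\preceq\frac{410}{d^2}\,I,
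\]
and in the interior of $B$,
\[
\tfrac45\rho I\preceq-\nabla^2\log p^*(\xi)\preceq\rho I .
\]
\end{theorem}

The prior covariance is $\frac{2}{(d+1)(d+2)}I$. Theorem \ref{main} therefore gives $\Cov[w|\xi]\preceq615\Cov_{p_0}[w]$, which is the conjectured comparison in the range \eqref{cond}.

\subsection{Optimality of the Linear Condition}

The first converse concerns the coupling itself.

\begin{theorem}\label{fail}
Suppose that $\psi$ is not linear on $[-1,1]$. There is a constant $C_\psi$, depending only on $\psi$, $a_0$ and $a_1$, with the following property. Let $N\ge4$ and $Y\ge C_\psi V$, let the signs of the $c_k$ be arbitrary, and suppose that
\[
YV\beta N\ge C_\psi K(d+\log K).
\]
Then there are data with $\max_i|y_i|=Y$ for which
\[
C_P(p)\ge\frac1{C_\psi}\exp\Big(\frac{YV\beta N}{C_\psi K}\Big),
\]
and for which \eqref{forward} is not a log-concave coupling for any $\rho>0$ and any convex $B$.
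\end{theorem}

We may take $C_\psi\ge a_0$, so that $Y\le C_N\le2Y$. For $K\le e^d$, Theorems \ref{main} and \ref{fail} then place the worst-case threshold at $Kd\asymp C_NV\beta N$, with constants that depend only on the activation.

The second converse applies to all algorithms.

\begin{theorem}\label{hard}
Fix $K\ge1$, and let $\psi(z)=(z_+)^2$, $V=\beta=1$ and $c_k=1/K$. Suppose that a randomised polynomial-time algorithm, given any rational data with $|y_i|\le1$ and
\[
N\le10Kd,
\]
returns a point $\hat w\in D$ that can be coupled with $w\sim p$ so that $\max_k\|\hat w_k-w_k\|_1\le1/d$ with probability at least $2/3$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

For the same networks and responses, Theorem \ref{main} applies whenever $N\le Kd/19200$. Theorem \ref{main} is proved in Section \ref{body}. Theorems \ref{fail} and \ref{hard} are proved in the Appendix, Sections \ref{app_fail} and \ref{app_hard}.

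\section{Posterior Densities and Log-Concave Coupling}\label{body}

\subsection{Posterior Density}

Only two properties of the loss are needed. Put
\[
\kappa=\frac{C_NV\beta N}{K},\qquad\text{so that}\qquad\rho N=2a_2\kappa .
\]
Since $\partial_{k,j}\ell=-\sum_i\mathrm{res}_i\,c_k\psi'(w_k\cdot x_i)x_{i,j}$, we have
\begin{equation}\label{lossgrad}
|\beta\,\partial_{k,j}\ell(w)|\le a_1\kappa .
\end{equation}
Along a segment in $D$ with direction $u$, the first derivative of $\ell$ is Lipschitz, and almost everywhere the second derivative equals
\[
\sum_i\Big(\sum_kc_k\psi'(w_k\cdot x_i)\,u_k\cdot x_i\Big)^2-\sum_{i,k}\mathrm{res}_i(w)\,c_k\psi''(w_k\cdot x_i)(u_k\cdot x_i)^2 .
\]
Terms with $u_k\cdot x_i=0$ are read as zero. This expression is at least $-(a_2C_NV/K)\|\X u\|_2^2$. Hence
\begin{equation}\label{semiconvex}
\beta\ell(w)+\frac\rho4\|\X w\|_2^2\quad\text{is convex on }D .
\end{equation}

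\subsection{Reverse Conditional Density $p^*(w|\xi)$}

Because $B$ is a product set, the blocks $\xi_1,\dots,\xi_K$ are independent given $w$. It is therefore enough for the truncation to be mild in each block separately. The whole event $B$ may be very unlikely under the untruncated normal law.

\begin{lemma}\label{trunc}
Let $v\in S_1^d$ and $\zeta\sim\mathrm{Normal}(\X v,I/\rho)$. Then $P(\zeta\in B_0)\ge19/20$, and
\[
\big\|E[\zeta\,|\,\zeta\in B_0]-\X v\big\|_2\le\frac1{4\sqrt\rho},\qquad
\Cov[\zeta\,|\,\zeta\in B_0]\succeq\frac1{2\rho}I .
\]
\end{lemma}
\begin{proof}
The proof is in the Appendix, Section \ref{app_trunc}.
\end{proof}

\begin{theorem}\label{reverse}
With the choice \eqref{choice}, for each $\xi\in B$ we have $p^*(w|\xi)\propto1_D(w)e^{-U_\xi(w)}$, where $U_\xi$ is convex and
\begin{equation}\label{Ldef}
|\partial_{k,j}U_\xi|\le L_*:=a_1\kappa+2\rho N+\big(t+\tfrac14\big)\sqrt{\rho N}
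\qquad\text{for all }k,j .
\end{equation}
\end{theorem}
\begin{proof}
For $m\in\R^N$ let $\Lambda(m)=\log\int_{B_0}e^{\rho\,\zeta\cdot m-\frac\rho2\|\zeta\|_2^2}d\zeta$. Expanding the squares in \eqref{forward}, we may take
\[
U_\xi(w)=\beta\ell(w)+\sum_{k=1}^K\big[\Lambda(\X w_k)-\rho\,\xi_k\cdot\X w_k\big].
\]
By Lemma \ref{trunc}, $\nabla^2\Lambda(\X w_k)=\rho^2\Cov[\xi_k|w]\succeq\frac\rho2I$. Together with \eqref{semiconvex}, this shows that $U_\xi$ is convex. Next,
\[
\partial_{k,j}U_\xi=\beta\,\partial_{k,j}\ell+\rho\,\X_j\cdot E[\xi_k|w]-\rho\,\X_j\cdot\xi_k .
\]
We have $|\X_j\cdot\X w_k|\le N$ and $\|\X_j\|_2\le\sqrt N$. Lemma \ref{trunc} thus bounds the second term in absolute value by $\rho N+\frac14\sqrt{\rho N}$. The definition of $B_0$ bounds the third by $\rho N+t\sqrt{\rho N}$, and \eqref{lossgrad} bounds the first.
\end{proof}

\subsection{Marginal Density $p^*(\xi)$}

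The following identities hold for every $\rho$ and $B$. The first is the criterion used in \cite{MB}.

\begin{lemma}\label{identities}
For any coupling \eqref{forward} and $\xi$ in the interior of $B$,
\begin{equation}\label{hess}
-\nabla^2\log p^*(\xi)=\rho\big(I-\rho\Cov[\X w|\xi]\big).
\end{equation}
If $\rho\Cov[\X w|\xi]\preceq\theta I$, then every bounded function $F(w)$ satisfies
\begin{equation}\label{gradcond}
\big\|\nabla_\xi E[F|\xi]\big\|_2^2\le\theta\rho\,\Var[F|\xi].
\end{equation}
\end{lemma}
\begin{proof}
On $D\times B$ the joint density has the form $q(w)\exp(\rho\,\xi\cdot\X w-\frac\rho2\|\xi\|_2^2)$. Since $D$ is compact, we may differentiate under the integral in $w$. This gives \eqref{hess} and $\nabla_\xi E[F|\xi]=\rho\Cov[F,\X w|\xi]$. For a unit vector $u$, the Cauchy--Schwarz inequality gives $\Cov[F,u\cdot\X w|\xi]^2\le(\theta/\rho)\Var[F|\xi]$, which proves \eqref{gradcond}.
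\end{proof}

\subsection{Conditional Covariance Control}

It remains to bound the covariance of densities of the kind found in Theorem \ref{reverse}. The next theorem makes no reference to networks. It assumes no symmetry and no upper bound on second derivatives, and its constants do not depend on $K$.

\begin{theorem}\label{cov}
Let $U:D\to\R$ be convex, with $|U(w)-U(w')|\le L\|w-w'\|_1$ for some $L<d/12$. Let $q\propto1_De^{-U}$, and put
\[
\lambda=\Big(\frac d4-3L\Big)\Big(\frac d4+L\Big).
\]
Then every Lipschitz function $F$ on $D$ satisfies
\begin{equation}\label{weighted}
\Var_q[F]\le\frac1\lambda\sum_{k=1}^KE_q\Big[\big(2+\sqrt d\,\|w_k\|_2\big)^2\|\nabla_kF\|_2^2\Big].
\end{equation}
If $L\le d/20$, then $\Cov_q[w]\preceq410\,d^{-2}I$ and $C_P(q)\le200/d$.
\end{theorem}

The proof uses the map $T:D\to D$ given by
\[
T(z)_k=(2-\|z_k\|_1)\,z_k .
\]
In each block, $T$ preserves directions and sends the radius $r$ to $r(2-r)$, so it is a bijection. Off the coordinate hyperplanes, the derivative of block $k$ is $(2-\|z_k\|_1)I-z_ks_k^{\mathsf T}$, where $s_k$ is the vector of signs of $z_k$. Its determinant is $2(2-\|z_k\|_1)^{d-1}(1-\|z_k\|_1)$. Consequently, if $w\sim q$, then $z=T^{-1}(w)$ has density
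\begin{equation}\label{pullback}
\tilde q(z)\propto1_D(z)\exp\Big(-\sum_k\phi(\|z_k\|_1)-U(T(z))\Big),
\end{equation}
where $\phi(r)=-(d-1)\log(2-r)-\log(1-r)$. On $[0,1)$ this function satisfies
\begin{equation}\label{phi}
\phi'\ge d/2,\qquad\phi''\ge d/4 .
\end{equation}
The first inequality is the force mentioned in the Introduction. The second compensates for most of the convexity lost when $U$ is composed with $T$.

\begin{lemma}\label{gap}
Under the hypotheses of Theorem \ref{cov}, $C_P(\tilde q)\le1/\lambda$.
\end{lemma}

\begin{lemma}\label{moment}
Under the hypotheses of Theorem \ref{cov}, $E_q\|w_k\|_2^2\le2/(d+2-2L)$ for every $k$.
\end{lemma}

Both lemmas are proved in the Appendix, Section \ref{app_cov}.

\begin{proof}[Proof of Theorem \ref{cov}]
Almost everywhere, with $\nabla_kF$ evaluated at $w=T(z)$,
\[
\nabla_k(F\circ T)=(2-\|z_k\|_1)\nabla_kF-(z_k\cdot\nabla_kF)\,s_k .
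\]
Since $\|s_k\|_2=\sqrt d$ and $\|z_k\|_2\le\|w_k\|_2$, this vector has norm at most $(2+\sqrt d\|w_k\|_2)\|\nabla_kF\|_2$. Applying Lemma \ref{gap} to $F\circ T$ gives \eqref{weighted}.

For the remaining claims we may take $L=d/20$, so that $\lambda=0.03\,d^2$. Lemma \ref{moment} gives $d\,E_q\|w_k\|_2^2\le20/9<9/4$, and therefore $E_q(2+\sqrt d\|w_k\|_2)^2\le(7/2)^2$. For $F(w)=u\cdot w$, inequality \eqref{weighted} becomes
\[
\Var_q[u\cdot w]\le\frac{12.25}{0.03\,d^2}\|u\|_2^2\le\frac{410}{d^2}\|u\|_2^2 .
\]
For general $F$, bound the weight in \eqref{weighted} by $(2+\sqrt d)^2\le6d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{cond} says that $a_1\kappa\le d/200$ and $\rho N\le d/2400$. The ratio $(t+\frac14)/\sqrt d$ decreases in $d\ge2$ and is less than $2.1$ at $d=2$. Hence
\[
\frac{L_*}d\le\frac1{200}+\frac1{1200}+\frac{2.1}{\sqrt{2400}}<\frac1{20}.
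\]
By Theorems \ref{reverse} and \ref{cov}, each $p^*(w|\xi)$ is log-concave with covariance at most $410\,d^{-2}I$. The squared operator norm of $\X$ is at most $Nd$, so
\begin{equation}\label{fifth}
\rho\Cov[\X w|\xi]\preceq\frac{410\,\rho N}{d}I\preceq\frac15I .
\end{equation}
The bounds on the Hessian now follow from \eqref{hess}. Since $B$ is convex, $p^*(\xi)$ is log-concave.
\end{proof}

The margin in \eqref{fifth} also controls the posterior itself, and it lets us sample without estimating the score of $p^*(\xi)$.

\begin{corollary}\label{gibbs}
Assume \eqref{cond}. Then $C_P(p)\le250/d$. Moreover, start from $w\sim p_0$, and in each round draw $\xi$ from $p^*(\xi|w)$ and then a new $w$ from $p^*(w|\xi)$. After $m$ rounds, the total variation distance from the law of $w$ to $p$ is at most $5^{-m}e^{\beta NC_N^2/4}$.
\end{corollary}
\begin{proof}
Let $F$ be bounded and $h(\xi)=E[F|\xi]$. By (F2), \eqref{gradcond} and \eqref{fifth},
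\[
\Var[h]\le\frac5{4\rho}E\|\nabla h\|_2^2\le\frac14E\Var[F|\xi].
\]
Since $\Var_p[F]=\Var[h]+E\Var[F|\xi]$, it follows that
\begin{equation}\label{twoscale}
\Var_p[F]\le\tfrac54E\Var[F|\xi],\qquad\Var[h]\le\tfrac15\Var_p[F].
\end{equation}
The first inequality and Theorem \ref{cov} give $C_P(p)\le250/d$.

One round acts on $L^2(p)$ as the map $F\mapsto h$ followed by its adjoint. It is therefore self-adjoint, and by the second inequality it has norm at most $1/5$ on functions of mean zero. Finally, $0\le\ell\le NC_N^2/2$ implies $p_0/p\le e^{\beta NC_N^2/2}$. Hence $\|p_0/p-1\|_{L^2(p)}\le e^{\beta NC_N^2/4}$, and the claim follows.
\end{proof}

Each block $\xi_k$ can be drawn by rejection, with acceptance probability at least $19/20$. Accuracy $\varepsilon$ thus costs $O(1+C_N^2\beta N+\log(1/\varepsilon))$ draws from log-concave densities on $D$. As in \cite{MB}, we regard the log-concave sampler as given.

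\begin{remark}
Although our numerical constant is large, the hypotheses of \cite[Theorem 1]{MB} imply \eqref{cond} whenever $C_NV\ge1$. In that case their constant in \eqref{old} is at least $\max\{26a_1,158a_2\}C_NV$. They assume $K\ge2$ and $\beta N\ge2$, so \eqref{old} gives $\beta N\ge2\log(6320(\beta N)^2)$. This forces $\beta N>31$, and \eqref{cond} follows.
\end{remark}

\begin{remark}
The change in $t$ serves only to remove the restriction on $K$. The value of $t$ used in \cite{MB} also gives $P(\zeta\in B_0)\ge19/20$, which is all that Lemma \ref{trunc} requires. Under the second condition in \eqref{old}, that value satisfies $t\sqrt{\rho N}\le2\sqrt{a_2C_NV}\,\beta N/K$, and it exceeds $1$. Our proof therefore shows that their coupling, unchanged, is log-concave when the first condition in \eqref{old} is replaced by \eqref{new}.
\end{remark}

\begin{remark}
Theorem \ref{main} uses the likelihood only through \eqref{lossgrad} and \eqref{semiconvex}. It therefore also holds for $\ell(w)=\sum_i\ell_i(f(w,x_i))$, where the $\ell_i$ are smooth and convex and $C_N$ is any bound on the $|\ell_i'|$ over $[-a_0V,a_0V]$. The logistic loss is an example, with $C_N=1$.
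\end{remark}

\section{Discussion}

The truncated normal coupling, the log-concavity of its reverse conditional, and the reduction of the problem to a covariance bound are due to McDonald and Barron \cite{MBisit,MB}. Related Gaussian decompositions were used by Bauerschmidt and Bodineau \cite{BB} for spin systems and by Montanari and Wu \cite{MW} for sparse regression. The argument for \eqref{twoscale} is the variance version of the one in \cite{BB}. The alternating scheme in Corollary \ref{gibbs} is a variant of the proximal sampler \cite{LST}.

The new ingredient in Theorem \ref{main} is Theorem \ref{cov}. It replaces the H\"older inequality of \cite{MB}, which pays for the oscillation of the whole log-likelihood. General results on Lipschitz perturbations of a Poincar\'e inequality \cite{CG} meet the same obstacle. They require $C_P(p_0)\sup\|\nabla U\|_2^2$ to be small. With $C_P(p_0)$ of order $d^{-2}$ and $Kd$ partial derivatives of order $\beta N/K$, this again asks for $Kd\gtrsim(\beta N)^2$. Barthe and Klartag \cite{BK} treat convex perturbations of the Laplace product measure with no gradient bound, but they assume that the perturbation is even, which $U_\xi$ is not.

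The proof of Lemma \ref{gap} draws on several known ideas. The integration by parts against a sign function is the one Bobkov and Ledoux \cite{BobkovLedoux} used for the exponential distribution. Inserting a one-dimensional estimate for each coordinate into Bochner's formula goes back to Helffer \cite{Helffer} and Ledoux \cite{Ledoux}. Bonnefont and Joulin \cite{BJ} develop a weighted form of that method on convex bodies. Radial maps between product measures and $\ell_p$ balls appear in the work of Sodin \cite{Sodin} and of Lata{\l}a and Wojtaszczyk \cite{LW} on the unperturbed ball. What we add is a quadratic radial map whose Jacobian both confines the coordinates and absorbs the curvature created by the perturbation.

Recent preprints \cite{BKL,BalKas} prove the Kannan--Lov\'asz--Simonovits conjecture, namely that $C_P(q)\le C\|\Cov_q\|_{\mathrm{op}}$ for all log-concave $q$. That inequality takes a covariance bound as its input, so it does not replace Theorem \ref{cov}. Combined with Theorem \ref{main} and \eqref{twoscale}, it improves Corollary \ref{gibbs} to $C_P(p)\le C/d^2$, the same order as for the prior. Nothing else in this paper depends on those preprints.

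Tiwary, Jhajharia and Banerjee \cite{TJB} study a different model, with Gaussian priors, a classification loss, trained outer weights and $1/\sqrt K$ scaling. For one hidden layer and general bounded inputs, they obtain a log-Sobolev constant on the scale of the prior when $K$ is a large multiple of $N^2$. Neither their result nor ours implies the other.

Theorem \ref{hard} has an analogue for Ising models, where sampling becomes NP-hard beyond the spectral condition under which the Gaussian decomposition succeeds \cite{GKK}. Our reduction uses the Motzkin--Straus formula for the clique number \cite{MS}. About $9Kd$ observations push a constant share of the weight onto a small set of coordinates. On those coordinates the remaining observations act at a very low effective temperature. This is why a constant ratio $N/(Kd)$ is already enough for hardness.

\section{Conclusion and Future Work}

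For the uniform prior on $\ell_1$ balls, a log-concave coupling exists once $Kd$ exceeds a constant times $\beta N$. In the worst case this order cannot be lowered for truncated normal couplings. Unless $\mathrm{NP}=\mathrm{RP}$, it cannot be lowered for any polynomial-time sampler that covers the whole model.

Several questions remain. The constants in our upper and lower bounds are far apart. Hardness is proved only for the squared ReLU with positive outer weights. Both converses use specially built data, and random designs may allow a larger $\beta N$. Finally, we prove no bound on statistical risk. Theorem \ref{hard} indicates that an efficient method in the regime $\beta N\gg Kd$ will need assumptions on the data or a different prior.

\section{Appendix}

\subsection{Proof of the Truncation Bounds}\label{app_trunc}

\begin{proof}[Proof of Lemma \ref{trunc}]
We have $|\X_j\cdot\X v|\le N$, and $\X_j\cdot(\zeta-\X v)$ is a centred normal variable with variance at most $N/\rho$. A standard normal exceeds $t$ in absolute value with probability at most $e^{-t^2/2}=1/(20d)$. By a union bound, the event $H=\{\zeta\in B_0\}$ has probability at least $19/20$.

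For a unit vector $u$, the variable $G=\sqrt\rho\,u\cdot(\zeta-\X v)$ is standard normal. By the Cauchy--Schwarz inequality and $EG^4=3$,
\[
|E[G|H]|=\frac{|E[G1_{H^c}]|}{P(H)}\le\frac{\sqrt{0.05}}{0.95}<\frac14,\qquad
E[G^2|H]\ge1-E[G^21_{H^c}]\ge1-\sqrt{0.15}>0.6 .
\]
Thus $\Var[G|H]>0.6-1/16>1/2$.
\end{proof}

\subsection{Proofs for Conditional Covariance Control}\label{app_cov}

In both proofs we may assume that $U$ is smooth. To see this, let $\chi$ be a smooth probability density with compact support in the interior of $D$, and set $U_\eta(w)=\int U((1-\eta)w+\eta v)\chi(v)\,dv$. This function is smooth and convex on $D$ and obeys the same Lipschitz bound. It tends uniformly to $U$ as $\eta\to0$, so both conclusions pass to the limit. For smooth $U$, the hypotheses read $\nabla^2U\succeq0$ and $|\partial_{k,j}U|\le L$.

We also need the following form of the weighted Reilly formula \cite[Theorem 1.1]{KM}. Let $\Omega$ be a bounded convex domain with smooth boundary, and let $W$ be smooth on $\overline\Omega$. Let $\nu\propto1_\Omega e^{-W}$ and $\mathcal L=\Delta-\nabla W\cdot\nabla$. If $h$ is smooth on $\overline\Omega$ and has zero normal derivative, then
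\begin{equation}\label{reilly}
E_\nu(\mathcal Lh)^2\ge E_\nu\big[\|\nabla^2h\|_{\mathrm{HS}}^2+\nabla h^{\mathsf T}(\nabla^2W)\nabla h\big].
\end{equation}
The omitted boundary term is nonnegative because $\Omega$ is convex. The function $W$ need not be convex.

\begin{proof}[Proof of Lemma \ref{gap}]
\emph{Step 1: smoothing.} For $0<\varepsilon\le1/d$ let $\sigma(a)=\varepsilon\log(2\cosh(a/\varepsilon))$. Then
\[
|a|\le\sigma(a)\le|a|+\varepsilon\log2,\qquad\sigma'(a)=\tanh(a/\varepsilon),\qquad\sigma''=\frac{1-(\sigma')^2}{\varepsilon}.
\]
Within this proof, write
\[
r_k=\sum_j\sigma(z_{k,j}),\qquad s_{k,j}=\sigma'(z_{k,j}),\qquad b_{k,j}=\sigma''(z_{k,j}),\qquad T_\varepsilon(z)_k=(2-r_k)z_k .
\]
For $c$ larger than the value of the sum below at $z=0$, define
\[
\Omega=\Big\{z:\ r_k<1\text{ for all }k,\ \ -\sum_k\log(1-r_k)<c\Big\}.
\]
This is a bounded convex domain with smooth boundary. The $(k,j)$ entry of its outer normal is a positive multiple of $s_{k,j}$. On $\overline\Omega$ we have $\|z_k\|_1\le r_k<1$, so $T_\varepsilon$ maps $\overline\Omega$ into the interior of $D$. Set
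\[
W(z)=\sum_k\phi(r_k)+U(T_\varepsilon(z)),\qquad\nu\propto1_\Omega e^{-W}.
\]

\emph{Step 2: derivatives of $W$.} Let $g=(\nabla U)(T_\varepsilon(z))$. Then $|g_{k,j}|\le L$ and $|g_k\cdot z_k|\le Lr_k$. We have
\[
\partial_{k,j}W=\phi'(r_k)s_{k,j}+(2-r_k)g_{k,j}-(g_k\cdot z_k)s_{k,j}.
\]
The last two terms together have absolute value at most $(2-r_k)L+r_kL=2L$. By \eqref{phi},
\begin{equation}\label{drift}
s_{k,j}\,\partial_{k,j}W\ge\frac d2s_{k,j}^2-2L .
\end{equation}
The second derivative of $T_\varepsilon(z)_k$ in a direction $u$ is $-2(s_k\cdot u_k)u_k-\big(\sum_jb_{k,j}u_{k,j}^2\big)z_k$. Dropping the nonnegative term that contains $\nabla^2U$, we obtain
\[
u^{\mathsf T}(\nabla^2W)u\ge\sum_k\Big[\phi''(r_k)(s_k\cdot u_k)^2-2(s_k\cdot u_k)(g_k\cdot u_k)+\big(\phi'(r_k)-g_k\cdot z_k\big)\sum_jb_{k,j}u_{k,j}^2\Big].
\]
Since $\phi''\ge d/4$, the first two terms in the bracket sum to at least $-\frac4d(g_k\cdot u_k)^2\ge-4L^2\|u_k\|_2^2$. Therefore
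\begin{equation}\label{curv}
u^{\mathsf T}(\nabla^2W)u\ge\sum_{k,j}\Big[\Big(\frac d2-L\Big)b_{k,j}-4L^2\Big]u_{k,j}^2 .
\end{equation}

\emph{Step 3: an inequality for one coordinate.} Fix $(k,j)$ and drop these subscripts from $s$, $b$ and $\partial$. Let $v$ be smooth on $\overline\Omega$. The divergence theorem and the sign of the normal give $\int_\Omega\partial(sv^2e^{-W})\,dz\ge0$. This says that
\[
E_\nu[2sv\,\partial v]\ge E_\nu[(s\,\partial W-b)v^2].
\]
Put $\alpha=d/4-L>0$. From $(\partial v)^2\ge2\alpha sv\,\partial v-\alpha^2s^2v^2$ and \eqref{drift},
\[
E_\nu(\partial v)^2\ge E_\nu\Big[\Big(\alpha\Big(\frac d2-\alpha\Big)s^2-2\alpha L-\alpha b\Big)v^2\Big].
\]
Adding the coefficient from \eqref{curv} to the coefficient of $v^2$ on the right gives
\[
\frac d4\,b+\Big(\frac{d^2}{16}-L^2\Big)s^2-2\alpha L-4L^2 .
\]
Since $b\ge d(1-s^2)$, the first two terms sum to at least $d^2/16-L^2$. The whole expression is thus at least $d^2/16-dL/2-3L^2=\lambda$. We have shown that
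\begin{equation}\label{hardy}
E_\nu\Big[(\partial v)^2+\Big(\Big(\frac d2-L\Big)b-4L^2\Big)v^2\Big]\ge\lambda\,E_\nu v^2 .
\end{equation}

\emph{Step 4: the spectral gap.} Let $h$ be a Neumann eigenfunction of $-\mathcal L$ for the first positive eigenvalue $\lambda_1=1/C_P(\nu)$. It is smooth on $\overline\Omega$ by elliptic regularity. In \eqref{reilly}, keep only the diagonal entries of $\nabla^2h$ and use \eqref{curv}. Then apply \eqref{hardy} to each $v=\partial_{k,j}h$. This yields
\[
\lambda_1E_\nu\|\nabla h\|_2^2=E_\nu(\mathcal Lh)^2\ge\lambda\,E_\nu\|\nabla h\|_2^2,
\]
so $C_P(\nu)\le1/\lambda$.

Finally let $c\to\infty$ and then $\varepsilon\to0$. The functions $1_\Omega e^{-W}$ are uniformly bounded and supported in $D$, and they converge almost everywhere to the right side of \eqref{pullback}. For each fixed Lipschitz test function, the Poincar\'e inequality passes to the limit by dominated convergence.
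\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
Fix all blocks except $v=w_k$. Define a $C^1$ vector field $\Phi$ on $S_1^d$ by $\Phi_j(v)=v_j|v_j|-\|v\|_2^2v_j$. On the facet with sign vector $s$ we have $s\cdot\Phi=\|v\|_2^2(1-\|v\|_1)=0$, so $\Phi$ is tangent to the boundary. Also
\[
\operatorname{div}\Phi=2\|v\|_1-(d+2)\|v\|_2^2,\qquad\|\Phi\|_1\le2\|v\|_2^2 .
\]
Integrating by parts in $v$, and then averaging over the other blocks, we get
\[
2-(d+2)E_q\|w_k\|_2^2\ge E_q[\operatorname{div}\Phi]=E_q[\Phi\cdot\nabla_kU]\ge-2L\,E_q\|w_k\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Failure of the Coupling Below the Threshold}\label{app_fail}

\begin{proof}[Proof of Theorem \ref{fail}]
\emph{Step 1: the data.} For $v\in S_1^d$ let
\[
G(v)=\psi(v_1+v_2)+\psi(v_1-v_2)-2\psi(v_1).
\]
If $G$ vanished identically, the continuous function $\psi$ would be midpoint affine on $[-1,1]$, and hence linear. So $\gamma=\max|G|$ is positive. Choose $v^*\in S_1^d$ and a sign $s$ such that $\tilde G=s\,\mathrm{sign}(c_1)G$ satisfies $\tilde G(v^*)=\gamma$.

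Let $n=\lfloor N/4\rfloor\ge N/8$. Take $n$ copies each of $(e_1+e_2,sY)$ and $(e_1-e_2,sY)$, and $2n$ copies of $(e_1,-sY)$. Let any remaining observations be $(e_1,0)$. Then
\begin{equation}\label{expand}
-\beta\ell(w)=\text{constant}+\beta nsY\sum_kc_kG(w_k)-\frac\beta2\sum_if(w,x_i)^2 .
\end{equation}
Changing the sign of $w_{k,2}$ for all $k$ at once preserves $p$. Thus $b=w_{1,2}$ has a symmetric distribution.

\emph{Step 2: a bottleneck.} Put $\Gamma=YV\beta N/K$ and $\eta=\gamma/(32a_1)$. We have $|G(v)|\le2a_1|v_2|$, so $\eta\le1/16$, and $\tilde G\le\gamma/16$ wherever $|v_2|\le\eta$. The function $G$ is $4a_1$-Lipschitz in the $\ell_1$ norm. Hence $\tilde G\ge3\gamma/4$ on $(1-\eta)v^*+\eta S_1^d$, a subset of $S_1^d$ with relative volume $\eta^d$.

Fix $w_2,\dots,w_K$, and move $w_1$ from a point with $|w_{1,2}|\le\eta$ to a point of this subset. The middle term of \eqref{expand} increases by at least $\gamma\Gamma/16$. Each $f(w,x_i)$ is bounded by $a_0V$ and changes by at most $2a_0V/K$. So the last term changes by at most $2a_0^2(V/Y)\Gamma$, which is at most $\gamma\Gamma/32$ if $C_\psi\ge64a_0^2/\gamma$. If also $C_\psi\ge64\log(1/\eta)/\gamma$, then $\Gamma\ge C_\psi d$ gives
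\[
P(|b|\le\eta)\le\eta^{-d}e^{-\gamma\Gamma/32}\le e^{-\gamma\Gamma/64}\le\tfrac12 .
\]
Let $F(b)=\max\{-1,\min\{1,b/\eta\}\}$. It has mean zero by symmetry, so
\begin{equation}\label{bottle}
\Var_p[F]\ge\tfrac12,\qquad E_p[F'(b)^2]\le\eta^{-2}e^{-\gamma\Gamma/64}.
\end{equation}
This proves the lower bound on $C_P(p)$ once $C_\psi$ is large enough.

\emph{Step 3: a log-concave coupling excludes the bottleneck.} Suppose that \eqref{forward} is a log-concave coupling for some $\rho$ and $B$. By \eqref{hess}, $\rho\Cov[\X w|\xi]\preceq I$. The only nonzero columns of $\X$ are $\X_1$ and $\X_2$. They are orthogonal and $\|\X_2\|_2^2=2n$, so $b=\X_2\cdot\X w_1/(2n)$. Since also $|b|\le1$, we have $\Var[b|\xi]\le\min\{1,4/(N\rho)\}$. By (F1) and (F3),
\begin{equation}\label{within}
E\Var[F|\xi]\le C_0\min\Big\{1,\frac4{N\rho}\Big\}\,E_p[F'(b)^2].
\end{equation}

Let $\Pi$ be the orthogonal projection onto the range of $w\mapsto\X w$, which has dimension $2K$. The function $h(\xi)=E[F|\xi]$ depends only on $\Pi\xi$, and $\Pi\xi$ is log-concave by (F1). Let $M(m)$ be the mean of $\mathrm{Normal}(m,I/\rho)$ conditioned on $B$. By (F2), this conditioned law has covariance at most $I/\rho$. The derivative of $M$ is $\rho$ times that covariance, so $M$ is $1$-Lipschitz. Consequently
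\[
\tr\Cov[\Pi\xi]\le E\tr\Cov[\Pi\xi|w]+E\|M(\X w)-M(0)\|_2^2\le\frac{2K}\rho+NK .
\]
Now (F3) and \eqref{gradcond} with $\theta=1$ give $\Var[h]\le C_0K(2+N\rho)\,E\Var[F|\xi]$. Adding $E\Var[F|\xi]$ and using \eqref{within}, we obtain
\[
\Var_p[F]\le C_0(1+6C_0K)\,E_p[F'(b)^2].
\]
This bound involves neither $\rho$ nor $B$. Since $\Gamma\ge C_\psi(2+\log K)$, it contradicts \eqref{bottle} when $C_\psi$ is large enough.
\end{proof}

\subsection{Hardness of Sampling Below the Threshold}\label{app_hard}

\begin{proof}[Proof of Theorem \ref{hard}]
Consider a graph with $n$ vertices, a set $\mathcal E$ of $m\le n^2/2$ edges, and clique number $\omega$. Given $2\le\omega_0\le n$, it is NP-complete to decide whether $\omega\ge\omega_0$ \cite{Karp}. We may assume that $n$ exceeds any fixed constant. Label the vertices $2,\dots,n+1$, and define
\[
R_k=\sum_{j=1}^{n+1}|w_{k,j}|,\qquad S(w)=\frac1K\sum_kR_k^2,\qquad Q(w)=\frac2K\sum_k\sum_{\{j,l\}\in\mathcal E}|w_{k,j}||w_{k,l}| .
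\]
The Motzkin--Straus theorem \cite{MS} states that the maximum of $2\sum_{\{j,l\}\in\mathcal E}\theta_j\theta_l$ over probability vectors $\theta$ on the vertices is $1-1/\omega$. It is attained by the uniform vector $\theta^*$ on a largest clique. By homogeneity,
\begin{equation}\label{MSbound}
Q\le(1-1/\omega)\,S\qquad\text{on }D .
\end{equation}

\emph{Step 1: the data.} Set $d=16n^{10}$, $\tau=1/(8n^2)$ and $x_0=e_1+\dots+e_{n+1}$. The first group of data consists of $9Kd$ copies of $(x_0,1)$. The second group consists, for each edge $\{j,l\}$, of $Kn^8$ copies of each of
\[
(e_1+\tau e_j+\tau e_l,\,1),\qquad(e_1+\tau e_j,\,-1),\qquad(e_1+\tau e_l,\,-1),\qquad(e_1,\,1).
\]
The second group has at most $2Kn^{10}=Kd/8$ members, so $N\le10Kd$. Split the loss accordingly as $\ell=\ell_0+\ell_1$. All residuals are at most $2$ in absolute value, so $0\le\ell_1\le Kd/4$. Also
\begin{equation}\label{anchor}
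\ell_0=\tfrac92Kd\,\big(1-f(w,x_0)\big)^2,\qquad0\le f(w,x_0)\le S\le1 .
\end{equation}
Up to an additive constant, $-\ell_1=Kn^8J$, where $J$ is the sum of $yf(w,x)-\frac12f(w,x)^2$ over the $4m$ pairs $(x,y)$ listed above.

Since $\psi'$ is $2$-Lipschitz,
\[
\psi(a+u+v)-\psi(a+u)-\psi(a+v)+\psi(a)\le2|u||v|,
\]
with equality when $a=0$ and $u,v\ge0$. It follows that
\begin{equation}\label{Jupper}
J\le\tau^2Q\qquad\text{on }D .
\end{equation}

\emph{Step 2: $S$ is rarely small.} If $S\le1/8$, then $\ell_0\ge\frac92Kd\,(7/8)^2$. The set where every $w_k$ lies in $\frac78e_1+\frac18S_1^d$ has prior probability $8^{-Kd}$. On that set $w_k\cdot x_0\ge3/4$, so $\ell_0\le\frac92Kd\,(7/16)^2$. These two bounds on $\ell_0$ differ by more than $2.58Kd$. Allowing for $\ell_1$, and using $\log8<2.08$, we get
\begin{equation}\label{Slarge}
P(S\le1/8)\le\exp\big(Kd\,(\log8-2.58+\tfrac14)\big)\le e^{-Kd/4}.
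\end{equation}

\emph{Step 3: given the radii, $Q$ is nearly maximal.} Condition on values of $R_1,\dots,R_K$ with $S>1/8$. Write the first $n+1$ coordinates of $w_k$ as $R_k\theta_k$. The likelihood depends on no other coordinates. Their prior density is a function of the $R_k$ alone. Under the conditioned prior, the $\theta_k$ are therefore independent and uniform on the unit $\ell_1$ sphere of $\R^{n+1}$.

Let $\Delta$ be the positive facet of that sphere, and regard $\theta^*$ as a point of $\Delta$ with first coordinate zero. Put $\eta=\tau^4/16$. Let $H$ be the event that $\theta_k\in(1-\eta)\theta^*+\eta\Delta$ for all $k$. Its conditional prior probability is $(2^{-(n+1)}\eta^n)^K$. On $H$ we have $f(w,x_0)=S$ exactly. By \eqref{anchor}, $\ell_0$ then takes the smallest value compatible with the given radii.

When every $\theta_k$ equals $\theta^*$, the terms $yf$ in $J$ sum to $\tau^2(1-1/\omega)S$, and each value of $f$ in $J$ lies in $[0,\tau^2]$. Hence $J\ge\tau^2(1-1/\omega)S-2m\tau^4$ at that point. Moving to any other point of $H$ changes each value of $f$ by at most $4\eta$. It therefore changes $J$ by at most $32m\eta=2m\tau^4$. As $4m\tau^2\le1/(32n^2)$,
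\[
J\ge\tau^2\Big[\Big(1-\frac1\omega\Big)S-\frac1{32n^2}\Big]\qquad\text{on }H .
\]
Let $H'$ be the event $Q<\big(1-\frac1\omega-\frac1{2n^2}\big)S$. By \eqref{Jupper} and $S>1/8$, the values of $J$ on $H'$ lie below those on $H$ by at least $\tau^2/(32n^2)=1/(2048n^6)$. Therefore
\begin{equation}\label{Qlarge}
P(H'\,|\,R_1,\dots,R_K)\le\Big(2^{n+1}\eta^{-n}e^{-n^2/2048}\Big)^K .
\end{equation}
This tends to zero as $n\to\infty$, because $\log(1/\eta)=O(\log n)$.

\emph{Step 4: the test.} Run the algorithm on these data, and accept if and only if $Z(\hat w)>0$, where
\[
Z=Q-\Big(1-\frac1{\omega_0-1}\Big)S .
\]
If $\omega<\omega_0$, then by \eqref{MSbound} the test never accepts. Suppose that $\omega\ge\omega_0$. By \eqref{Slarge} and \eqref{Qlarge}, a posterior draw $w$ satisfies, with probability $1-o(1)$,
\[
Z(w)\ge\Big(\frac1{\omega_0(\omega_0-1)}-\frac1{2n^2}\Big)S\ge\frac1{16n^2}.
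\]
Both $Q$ and $S$ are $2$-Lipschitz on $D$ for the distance $\max_k\|w_k-w_k'\|_1$, and $4/d<1/(16n^2)$. The test thus accepts with probability at least $2/3-o(1)$, which exceeds $1/2$ for large $n$. The data have size polynomial in $n$, so the clique problem lies in RP.
\end{proof}

\end{document}
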